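# Twisted Floer homology detects torus bundles: a proof from the exact triangle and the Thurston norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai and Ni proved that an irreducible 3-manifold containing a non-separating torus is a torus bundle if a suitably twisted Heegaard Floer group has rank one. We give a short proof. A parity count in the surgery triangle shows that the complement of the torus is a rational homology product. Thurston norm detection, applied to two regluings, then gives two crossing annuli, and these make the complement a product.

## 1. Introduction

All 3-manifolds are compact, connected and oriented. Let $\Lambda$ be the Novikov field of series $\sum_{r\in\mathbb R}a_rt^r$, with $a_r\in\mathbb R$, having finitely many non-zero terms below any given exponent. For $\omega\in H^2(Y;\mathbb Z)$, let $\Lambda_\omega$ be $\Lambda$ with $h\in H^1(Y;\mathbb Z)$ acting as $t^{\langle h\cup\omega,[Y]\rangle}$.

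**Theorem** (Ai–Ni [AN, Theorem 1.2]). *Let $Y$ be a closed irreducible 3-manifold and $F\subset Y$ an embedded torus. Suppose that $\omega\in H^2(Y;\mathbb Z)$ satisfies $\omega([F])\ne0$ and $\underline{HF}^+(Y;\Lambda_\omega)\cong\Lambda$. Then $Y$ fibers over the circle with $F$ as a fiber.*

Throughout, $M$ denotes $Y$ cut open along $F$. It is connected because $[F]\neq0$. Its boundary components $F_-$ and $F_+$ are both oriented as copies of $F$. The goal is to show that $M\cong T^2\times I$.

### Previous proofs

The proof in [AN] is the simplest I know of in the literature. It has two main stages.

1. It identifies the Euler characteristic of twisted $HF^+$ with Turaev torsion, using a winding argument on Heegaard diagrams. The torsion computation of [N2, §3] then shows that $M$ is an integral homology product.
2. It follows Ghiggini [Gh]. If a certain annulus is missing, sutured decompositions give two taut foliations with $F$ as a leaf. These are perturbed to contact structures. Their twisted contact invariants are shown to be non-zero on one regluing of $M$, and are carried by contact surgery to another regluing, where they can be distinguished.

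Kronheimer and Mrowka proved a monopole counterpart [KM, Theorem 42.7.1], which according to [AN, Remark 1.3] also follows Ghiggini's argument. The related fibering theorems of Ni [N1, N2] and Juhász [Ju] likewise rest on comparing two sutured decompositions.

### What is new

The theorem is unchanged, but both stages of its proof are replaced.

- **Stage 1 becomes a parity count** (Proposition 4). It needs no Turaev torsion, no special Heegaard diagram and no grading. It yields only a rational homology product, but a calculation with one $2\times2$ matrix shows that this is enough.
- **Stage 2 becomes an application of Thurston norm detection** [OS2] to a reglued manifold. We construct no sutured decomposition, foliation or contact structure. We never follow a Floer class through a cobordism map.

Norm detection is the deep input. Its proof uses taut foliations, their contact approximations and non-vanishing of the contact class, all of which [AN] also uses. We need only its statement, and only for surfaces of genus at least two. That statement makes no reference to fibering, and it is vacuous for $Y$ itself when $b_1(Y)=1$.

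No result of [AN] and no fibering or product detection theorem is assumed. Several ideas are borrowed, and are proved again below.

- Regluing so that a spanning surface closes up is Ghiggini's idea [Gh].
- Finishing with two crossing annuli is as in [AN].
- Removing crosscaps with pairs of surgery triangles appears, for a different purpose, in Culler [Cu, §4].
- Lemmas 1–3 are standard. Compare [AP, §3], [JM, §8] and [HN, §2.2], respectively.

## 2. Input from Floer homology

Let $Z$ be a closed 3-manifold and $R=\mathbb Z[H^1(Z;\mathbb Z)]$. It is convenient to use Poincaré dual notation. For a real 1-cycle $\gamma$, let $\Lambda_\gamma$ be the $R$-module $\Lambda$ on which $h$ acts as $t^{\langle h,\gamma\rangle}$. Put
$$d(Z,\gamma)=\dim_\Lambda\underline{HF}^+(Z;\Lambda_\gamma),$$
where the group is summed over all Spin$^c$ structures. This number depends only on $Z$ and the homology class of $\gamma$.

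Besides the definitions and the exact sequences relating the flavors of Floer homology, we use four published facts.

**(F1) Surgery triangle** [AP, Theorem 3.1]. Let $K\subset Z$ be a knot and $\gamma$ a closed curve in its exterior. Call three slopes on $K$ a *triad* if their pairwise intersection numbers are $\pm1$. The groups $\underline{HF}^+(\,\cdot\,;\Lambda_\gamma)$ of the three surgeries in a triad form an exact triangle, in a suitable cyclic order.

**(F2) Spheres** [AP, Proposition 2.2]. If $\gamma$ is a closed curve and $S\subset Z$ is an embedded sphere with $\gamma\cdot S\ne0$, then $d(Z,\gamma)=0$.

**(F3) Fully twisted $HF^\infty$** [OS1, Theorem 10.12 and the remark following it]. For every Spin$^c$ structure $\mathfrak s$, there is an isomorphism of $\mathbb Z[U,U^{-1}]$-modules $\underline{HF}^\infty(Z,\mathfrak s;R)\cong\mathbb Z[U,U^{-1}]$.

**(F4) Norm detection** ([OS2], in the form [N3, Theorem 3.6]). Let $Z$ be irreducible, and let $G\subset Z$ be a closed connected oriented surface of genus $g\ge2$ that realizes the Thurston norm of its class. For every $\eta$ in some non-empty open subset of $H_1(Z;\mathbb R)$, there is an $\mathfrak s$ with
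$$\langle c_1(\mathfrak s),[G]\rangle=2g-2\qquad\text{and}\qquad\underline{\widehat{HF}}(Z,\mathfrak s;\Lambda_\eta)\ne0.$$

**Lemma 1** (Regluing). *Let $F\subset Y$ be a torus and $\gamma$ a closed curve with $\gamma\cdot F\ne0$. Let $Z$ be obtained by cutting along $F$ and regluing by an orientation-preserving diffeomorphism. Then $d(Z,\gamma')=d(Y,\gamma)$ for some closed curve $\gamma'\subset Z$.*

*Proof.* The regluing is a product of Dehn twists and their inverses. Each is realized by $\pm1$ surgery, relative to the surface framing, on an essential curve in a parallel copy of $F$. Move $\gamma$ off this curve. The $0$ surgery turns the parallel copy into a sphere $S$ with $\gamma\cdot S=\gamma\cdot F\neq0$. By (F2) and (F1), the $\pm1$ surgery preserves $d$. It also preserves $\gamma\cdot F$, so we can repeat the argument. ∎

**Lemma 2** (Finiteness). *If $[\gamma]\ne0$ in $H_1(Z;\mathbb R)$, then $d(Z,\gamma)<\infty$.*

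*Proof.* Only finitely many Spin$^c$ structures contribute to $HF^+$, so fix one, $\mathfrak s$. Choose $h\in H^1(Z;\mathbb Z)$ with $n=\langle h,\gamma\rangle\ne0$. By (F3), $h$ acts on $\underline{HF}^\infty(Z,\mathfrak s;R)$ as a unit $\pm U^k$. It acts on $\Lambda_\gamma$ as $t^n$. So the non-zero element $t^n\mp U^k$ of $\Lambda[U,U^{-1}]$ annihilates
$$\operatorname{Tor}^R_*\big(\underline{HF}^\infty(Z,\mathfrak s;R),\Lambda_\gamma\big).$$
This is the $E^2$ page of the universal coefficient spectral sequence. It has finitely many columns, since $R$ has finite global dimension. Hence a power of $t^n\mp U^k$ annihilates $\underline{HF}^\infty(Z,\mathfrak s;\Lambda_\gamma)$.

That group is obtained by inverting $U$ in the finitely generated $\Lambda[U]$-module $\underline{HF}^-(Z,\mathfrak s;\Lambda_\gamma)$. The latter is therefore a torsion module, and both groups are finite-dimensional over $\Lambda$. By the long exact sequence, so is $\underline{HF}^+(Z,\mathfrak s;\Lambda_\gamma)$. ∎

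**Lemma 3** (Tori). *If $Z$ is irreducible and $d(Z,\gamma)=1$ for some $\gamma$, then every class in $H_2(Z;\mathbb Z)$ is represented by a disjoint union of incompressible tori.*

*Proof.* Suppose $Z$ contains a surface $G$ as in (F4). By avoiding countably many hyperplanes, choose $\eta$ in the open set so that $h\mapsto\langle h,\eta\rangle$ is injective on $H^1(Z;\mathbb Z)$. Then the ring map $R\to\Lambda_\eta$ is injective. Let $\mathfrak s$ be given by (F4).

The differential of $\underline{\widehat{CF}}(Z,\mathfrak s;R)$ is a finite matrix over $R$. A minor that is non-zero in $\Lambda_\gamma$ is non-zero in $R$, and hence in $\Lambda_\eta$. So the rank of the differential over $\Lambda_\gamma$ is at most its rank over $\Lambda_\eta$, and
$$\dim\underline{\widehat{HF}}(Z,\mathfrak s;\Lambda_\gamma)\ \ge\ \dim\underline{\widehat{HF}}(Z,\mathfrak s;\Lambda_\eta)>0.$$
Thus $\underline{HF}^+(Z,\mathfrak s;\Lambda_\gamma)\ne0$. The same argument for $-G$ gives a non-zero summand whose Chern class evaluates to $2-2g$ on $[G]$. Since $2g-2\ne2-2g$, we get $d(Z,\gamma)\ge2$, a contradiction.

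Now take a norm-minimizing representative of the given class. Each component is norm-minimizing, so none has genus at least two. Discard the null-homologous components, which include all spheres. The remaining tori are incompressible, because compressing one would give a homologically non-trivial sphere. ∎

## 3. Odd rank gives a rational homology product

**Proposition 4.** *Let $F$ be a torus in a closed 3-manifold $Y$, and let $\gamma$ be a closed curve with $\gamma\cdot F\ne0$. If $d(Y,\gamma)$ is odd, then both inclusion maps*
$$i_\pm\colon H_1(F_\pm;\mathbb Q)\to H_1(M;\mathbb Q)$$
*are isomorphisms.*

*Proof.* It suffices to show that $H_2(M,F_\pm;\mathbb Z/2)=0$. Indeed, this gives $H_2(M,F_\pm;\mathbb Q)=0$, and Lefschetz duality then gives $H_1(M,F_\mp;\mathbb Q)=0$.

The two signs are treated alike, so suppose that $H_2(M,F_-;\mathbb Z/2)\ne0$. We will make $d$ vanish by surgeries that preserve its parity.

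*A non-orientable surface.* Represent a non-zero class by a properly embedded surface $B\subset M$, possibly non-orientable, with $\partial B\subset F_-$. Since $F_+$ is connected, the map
$$H_2(M,F_-;\mathbb Z/2)\cong H^1(M,F_+;\mathbb Z/2)\longrightarrow H^1(M;\mathbb Z/2)$$
is injective. So some loop meets $B$ an odd number of times.

Join the boundary circles of $B$ by bands in $F_-$ until at most one remains, and cap it off if it is inessential. Keep one component of $B$ that meets the loop an odd number of times. Now $B$ is connected and non-separating, and $\partial B$ is empty or is one essential curve in $F_-$.

If $B$ is orientable, add a tube along an arc in its complement that runs from one side of $B$ to the other. This makes $B$ non-orientable. So we may assume that $B$ is a sphere or a disc with $k\ge1$ crosscaps.

*Surgery on the crosscaps.* Let $K_1,\dots,K_k$ be the cores of the crosscaps, and move $\gamma$ off them. Choose disjoint thin tubular neighborhoods $N_j\subset\operatorname{int}M$ of the $K_j$, each meeting $B$ in a Möbius band. Let $\lambda_j\subset\partial N_j$ be the boundary of that band, and let $\mu_j$ be the meridian. Then
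$$\lambda_j\cdot\mu_j=\pm2.$$
Let $Y'$ be the result of $\lambda_j$ surgery on every $K_j$. Replacing the Möbius bands by meridian discs of the new solid tori turns $B$ into a disc or a sphere $B'\subset Y'$.

- If $B'$ is a disc, compress $F$ along it. This gives a sphere $S$ with $\gamma\cdot S=\gamma\cdot F\ne0$.
- If $B'$ is a sphere, then $\mu_1\cdot B'=\pm2$. After adding a copy of $\mu_1$ to $\gamma$ if necessary, we have $\gamma\cdot B'\ne0$. This changes neither the class of $\gamma$ in $Y$ nor $\gamma\cdot F$.

In both cases (F2) gives $d(Y',\gamma)=0$.

*The parity is unchanged.* Perform the surgeries one at a time, and drop the index $j$. The classes $\lambda$ and $\mu$ are primitive and have even intersection number, so they agree modulo 2. Hence
$$\alpha=\tfrac12(\lambda+\mu),\qquad\beta=\tfrac12(\lambda-\mu)$$
are integral classes, and $\alpha\cdot\beta=\pm1$. Since $\mu=\alpha-\beta$ and $\lambda=\alpha+\beta$, both $\{\alpha,\beta,\mu\}$ and $\{\alpha,\beta,\lambda\}$ are triads.

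Write $d_\sigma$ for the value of $d$ after filling along the slope $\sigma$. Every filling still contains $F$ and $\gamma$ with $\gamma\cdot F\ne0$, so each $d_\sigma$ is finite by Lemma 2. The three dimensions in an exact triangle of finite-dimensional vector spaces have even sum. By (F1),
$$d_\mu\equiv d_\alpha+d_\beta\equiv d_\lambda\pmod2.$$
Therefore $d(Y,\gamma)\equiv d(Y',\gamma)=0\pmod 2$, a contradiction. ∎

## 4. Proof of the theorem

Let $\gamma$ be a closed curve Poincaré dual to $\omega$. Then $\gamma\cdot F\ne0$ and $d(Y,\gamma)=1$. Since $Y$ is irreducible and $[F]\ne0$, the torus $F$ is incompressible. So $M$ is irreducible with incompressible boundary, and every manifold obtained by gluing $F_+$ to $F_-$ is irreducible.

### Step 1. Two pairs of matching slopes

By Proposition 4 we can define
$$L=i_+^{-1}i_-\colon H_1(F_-;\mathbb Q)\to H_1(F_+;\mathbb Q).$$
The intersection form of $\partial M=F_+\sqcup(-F_-)$ vanishes on the kernel of $H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)$. Applying this to $Lx-x$ and $Ly-y$ gives $Lx\cdot Ly=x\cdot y$. So $\det L=1$.

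Let $n$ be the least positive integer for which $nL$ is integral. A prime dividing every entry of $nL$ would divide $\det(nL)=n^2$, and hence $n$, contradicting minimality. So $nL$ has Smith normal form $\operatorname{diag}(1,n^2)$. That is, there are bases $a,b$ of $H_1(F_-;\mathbb Z)$ and $a',b'$ of $H_1(F_+;\mathbb Z)$ with $La=a'/n$ and $Lb=nb'$. Then
$$L(na+b)=a'+nb',\qquad L(na-b)=a'-nb'.\tag{$*$}$$
All four classes $na\pm b$ and $a'\pm nb'$ are primitive. They give two distinct slopes on each of $F_-$ and $F_+$.

### Step 2. Matching slopes cobound an annulus

Let $c_-$ and $c_+=Lc_-$ be either pair in $(*)$. Glue $F_+$ to $F_-$ by an orientation-preserving diffeomorphism taking $c_+$ to $c_-$, and call the result $Z$. We still write $F$ for the glued torus, and identify it with $F_-$. By Lemma 1, $d(Z,\gamma')=1$ for some $\gamma'$.

For some $m>0$, the cycle $mc_+-mc_-$ bounds an integral 2-chain in $M$. In $Z$ this chain closes up to a 2-cycle whose homological intersection with $F$ is $\pm mc_-\in H_1(F)$. By Lemma 3, its class is represented by a disjoint union $T$ of incompressible tori.

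Since $Z$ is irreducible and $T$ and $F$ are incompressible, we can isotope $T$ so that it meets $F$ transversely in circles essential in both surfaces. These circles are parallel in $F$ and their classes sum to $\pm mc_-\neq0$. So they have slope $c_-$.

Cut $T$ along these circles. The pieces that meet $F_-$ are annuli in $M$. If all of them had both ends on $F_-$, then $mc_-$ would be null-homologous in $M$, contradicting the injectivity of $i_-$. So one of them runs from a curve of slope $c_-$ on $F_-$ to a curve of slope $c_+$ on $F_+$.

### Step 3. Two crossing annuli give a product

Let $A_1,A_2\subset M$ be oriented annuli given by Step 2 for the two pairs in $(*)$. Make them transverse, with boundaries meeting minimally. On each of $F_-$ and $F_+$, the two boundary curves intersect, all with the same sign, and they cut that torus into discs.

The two ends of an arc of $A_1\cap A_2$ have opposite intersection signs in $\partial M$. So every such arc runs from $F_-$ to $F_+$, and there is at least one. A circle of $A_1\cap A_2$ misses these arcs, so it bounds a disc in each annulus. Since $M$ is irreducible, the usual innermost disc isotopies remove all such circles.

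The annuli now meet only in spanning arcs. A regular neighborhood of $A_1\cup A_2$ is therefore a product $P\times I$, where $P\times\{0\}$ is $F_-$ minus some discs and $P\times\{1\}$ is $F_+$ minus some discs.

Each annulus of $\partial P\times I$ forms a sphere together with the two adjacent discs. Pushed slightly into the interior of $M$, this sphere bounds a ball. The ball lies on the side away from $P\times I$, because the other side meets $\partial M$. So $M$ is obtained from $P\times I$ by attaching a copy of $D^2\times I$ along each annulus of $\partial P\times I$.

Hence $M\cong T^2\times I$, and $Y$ fibers over the circle with $F$ as a fiber. ∎

## References

Statement numbers in [AN], [AP] and [N3] refer to the arXiv versions.

[AN] Y. Ai and Y. Ni, *Two applications of twisted Floer homology*, Int. Math. Res. Not. (2009); arXiv:0809.0622.

[AP] Y. Ai and T. Peters, *The twisted Floer homology of torus bundles*, Algebr. Geom. Topol. 10 (2010), 679–695; arXiv:0806.3487.

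[Cu] L. Culler, *3-manifolds modulo surgery triangles*, arXiv:1410.3755.

[Gh] P. Ghiggini, *Knot Floer homology detects genus-one fibred knots*, Amer. J. Math. 130 (2008), 1151–1169.

[HN] M. Hedden and Y. Ni, *Manifolds with small Heegaard Floer ranks*, Geom. Topol. 14 (2010); arXiv:0906.4771.

[JM] S. Jabuka and T. Mark, *Product formulae for Ozsváth–Szabó four-manifold invariants*, Geom. Topol. 12 (2008); arXiv:0706.0339.

[Ju] A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008), 299–350.

[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[N1] Y. Ni, *Knot Floer homology detects fibred knots*, Invent. Math. 170 (2007), 577–608.

[N2] Y. Ni, *Heegaard Floer homology and fibred 3-manifolds*, Amer. J. Math. 131 (2009); arXiv:0706.2032.

[N3] Y. Ni, *Non-separating spheres and twisted Heegaard Floer homology*, Algebr. Geom. Topol. 13 (2013); arXiv:0902.4034.

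[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004), 1159–1245.

[OS2] P. Ozsváth and Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004), 311–334.
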